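\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Gm}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}

\title[Artin's property for solvable groups]{Every finitely generated solvable complex linear group with Artin's property is virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

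\begin{abstract}
We prove that Hilbert's seventeenth problem, for the group algebra of a finitely generated solvable complex linear group or a finitely generated metabelian group, has a positive answer exactly when the group is virtually abelian.
\end{abstract}

\maketitle

\section{Introduction}

A group $\Gm$ has \emph{Artin's property} if, for every positive element $f$ of the group algebra $\C\Gm$, there is $g \in \C\Gm$ with dense range on $\ell^2(\Gm)$ such that $g^* f g$ is a sum of hermitian squares. For $\Gm = \Z^n$ this is Artin's solution~\cite{Ar} of Hilbert's seventeenth problem. We show that a finitely generated amenable subgroup of ${\mathrm{GL}}_n(\C)$ has Artin's property if and only if it is virtually abelian, and that the same is true of finitely generated metabelian groups. In particular, the property fails for lattices in ${\mathrm{Sol}}$, for the groups ${\mathrm{BS}}(1,m)$ with $|m| \geq 2$, and for lamplighter groups. Our counterexamples remain counterexamples when the squares and the denominator may come from an arbitrary larger group.

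The problem of extending Artin's theorem, in the form $g^* f g = \sum h_l^* h_l$, to noncommutative $*$-algebras was formulated by Schm\"udgen (Section~4.1 of~\cite{Sm}). Savchuk and Schm\"udgen~\cite{SS} call such a result a Positivstellensatz of type~II, and prove permanence theorems for matrix algebras and for crossed products by finite groups. The easy half of our theorem follows their method. Klep and Unger~\cite{KU} found counterexamples to an analog of Artin's theorem for central simple algebras with involution, while the analog for free skew fields is true (\cite{Vo}; see also~\cite{JKV}). The work on group algebras which we know of concerns mostly the case $g = 1$. No denominator is needed for free groups (\cite{NT}; see~\cite{JKLM} for recent developments) or for $\Z^2$~\cite{Sc2}. The choice $g = 1$ is not always possible for $\Z^3$~\cite{Sc1}, or for the integral Heisenberg group~\cite{Oz}. As the case of $\Z^3$ shows, examples of this kind do not decide what happens when denominators are permitted.

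Our obstruction is transcendence. Suppose $t_0$ is the least number $t$ for which $a + t b$ is positive, and $t_0$ is transcendental over the coefficients of $a$ and $b$. An identity $g^*(a + t_0 b) g = \sum h_l^* h_l$ can then be continued to $t < t_0$, which is absurd. That sums of squares force algebraicity is a familiar principle, used for norms in free group algebras in~\cite{FNT}. Here we must also control the range of the denominator as it moves. The main work is to find transcendental values of $t_0$ which are attained. For wreath products we compute one explicitly. For abelian-by-cyclic groups of finite rank we use a Jacobi operator whose off diagonal coefficient vanishes at the point of a torus where the ground state starts. Because of this vanishing, positivity can be arranged by the ordinary implicit function theorem, whether the underlying dynamics is hyperbolic or not. The construction determines $n + 1$ parameters, which we prove to be algebraically independent by following the poles of their Taylor coefficients.

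Section~\ref{Sec:Obs} sets up the obstruction. The two families of examples are constructed in Sections~\ref{Sec:Wr} and~\ref{Sec:FR}. In Section~\ref{Sec:Main} we locate these examples inside solvable groups, and prove the main results, Theorems~\ref{Over} and~\ref{Main}.

We write $\T = \R/\Z$. For the von Neumann dimension $\dim_{\Gm}$ and its additivity we refer to Chapter~1 of~\cite{Lk}, and for standard facts on solvable groups to~\cite{LR}.

\section{Denominators and transcendental boundaries}\label{Sec:Obs}

This section reduces the failure of Artin's property to a statement about the boundary of the positive cone.

\begin{ntn}
We let $\C\Gm$ act on $\ell^2(\Gm)$ by left convolution, and write $f \geq 0$ if $f$ acts as a positive operator. For $f$ supported in a subgroup, it does not matter whether this is tested in the subgroup or in $\Gm$. We write $\Sigma^2 \C\Gm$ for the set of finite sums $\sum h_l^* h_l$ with $h_l \in \C\Gm$. A \emph{denominator} is an element $g \in \C\Gm$ with dense range on $\ell^2(\Gm)$. Since $\dim_{\Gm} \ker (g) = \dim_{\Gm} \ran(g)^{\perp}$, it is equivalent to require that $g$ be injective on $\ell^2(\Gm)$.
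\end{ntn}

For amenable groups, denominators are the same as those used in~\cite{SS}. This is known~\cite{El}, and the proof is short.

\begin{lem}\label{Folner}
If $\Gm$ is amenable, then $g \in \C\Gm$ is a denominator if and only if it is not a zero divisor in $\C\Gm$.
\end{lem}

\begin{proof}
If $g$ is a denominator, then $g$ and $g^*$ are injective on $\C\Gm \subset \ell^2(\Gm)$. Conversely, let $g$ be a non zero divisor with support $K$, and let $p$ be the projection onto the closure of its range. All diagonal entries of $p$ are equal to $\dim_{\Gm} \ran(p)$. For finite $F \subset \Gm$, the space $g \ell^2(F) \subset \ell^2(K F) \cap \ran(p)$ has dimension $|F|$. Hence $|K F| \dim_{\Gm} \ran(p) \geq |F|$, and the F{\o}lner condition gives $p = 1$.
\end{proof}

The next lemma holds for all groups. It is in the spirit of the results on generic ranks in~\cite{JZ}.

\begin{lem}\label{Curve}
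Let $Y$ be a compact connected Riemann surface and let $z_0 \in Y$. Let $g(z) = \sum_{\gamma} g_{\gamma}(z) \gamma$ be a finite sum, with $\gamma \in \Gm$ and with each $g_{\gamma}$ meromorphic on $Y$ and holomorphic at $z_0$. If $g(z_0)$ is a denominator, then so is $g(z)$ for all but countably many $z \in Y$.
\end{lem}

\begin{proof}
Let $L_M$ be the space of functions holomorphic on $Y \setminus \{z_0\}$ with a pole of order at most $M$ at $z_0$. Then $\dim L_{M+1} \leq \dim L_M + 1$. By the Riemann--Roch Theorem there are $N$ and a nonzero $\ph \in L_N$ such that $\ph g_{\gamma} \in L_N$ for all $\gamma$. Pointwise multiplication by $\ph g$ defines a bounded operator
\[
T_M \colon L_M \otimes \ell^2(\Gm) \to L_{M+N} \otimes \ell^2(\Gm)
\]
which commutes with right translations. Since $g(z_0)$ is injective, inspection of the leading Laurent coefficient at $z_0$ shows that $T_M$ is injective. Thus $\dim_{\Gm} \ran(T_M)^{\perp} \leq N$.

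Let $z_1, \ldots, z_r$ be distinct points of $Y \setminus \{z_0\}$. For large $M$, evaluation at these points maps $L_{M+N} \otimes \ell^2(\Gm)$ onto $\ell^2(\Gm)^r$. Its adjoint is therefore injective, and it sends $\bigoplus_j \ran((\ph g)(z_j))^{\perp}$ into $\ran(T_M)^{\perp}$. So
\[
\sum_{j=1}^r \dim_{\Gm} \ran((\ph g)(z_j))^{\perp} \leq N.
\]
As the points were arbitrary, $(\ph g)(z)$ has dense range for all but countably many~$z$.
\end{proof}

\begin{dfn}\label{TrBd}
A group $\Ld$ has a \emph{transcendental boundary} if for some $n \geq 0$ there are:
\begin{enumerate}
\item selfadjoint elements $a(\ep, t_1, \ldots, t_n)$ and $b(\ep)$ of $\C\Ld$, which are polynomials in the real variables shown, with coefficients in $\C\Ld$;
\item convergent real power series $y_0(\eta), \ldots, y_n(\eta)$, which are algebraically independent over $\C(\eta)$;
\end{enumerate}
such that, for all sufficiently small $\ep > 0$, the number $y_0(\ep^2)$ is the least $t \in \R$ with
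\[
a \big( \ep, y_1(\ep^2), \ldots, y_n(\ep^2) \big) + t \, b(\ep) \geq 0.
\]
\end{dfn}

This condition clearly passes from a group to any group containing it.

\begin{prp}\label{Obstruction}
Suppose $\Ld$ has a transcendental boundary.
\begin{enumerate}
\item\label{Obs1} There is $f \geq 0$ in $\C\Ld$ such that $g^* f g \notin \Sigma^2 \C\Gm$ for every group $\Gm \supset \Ld$ and every denominator $g \in \C\Gm$.
\item\label{Obs2} There is a finite set $K \subset \Ld$ such that the set of positive elements supported in $K$ is not a countable union of semialgebraic sets.
\end{enumerate}
\end{prp}

\begin{proof}
Let $k \subset \R$ be any countable field containing the real and imaginary parts of all scalars occurring in the polynomials $a$ and $b$. If $Q$ is a nonzero polynomial over $k$, then $Q(\eta, y_0(\eta), \ldots, y_n(\eta))$ is a nonzero analytic function. So we can choose a small $\ep > 0$ such that $\ep^2, y_0(\ep^2), \ldots, y_n(\ep^2)$ are algebraically independent over $k$. Substitute $\ep$ and $y_1(\ep^2), \ldots, y_n(\ep^2)$ in $a$ and $b$, and let $k_0$ be the field generated over $k$ by these numbers. Then $t_0 = y_0(\ep^2)$ is transcendental over $k_0$. Set $f = a + t_0 b$.

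For~(\ref{Obs1}), suppose $g^* f g = \sum h_l^* h_l$ with $g$ a denominator. Let $E \subset \R$ be generated over $k_0(t_0)$ by the real and imaginary parts of the coefficients of $g$ and the $h_l$. Extend $\{t_0\}$ to a transcendence basis of $E$ over $k_0$, and let $k_1$ be generated over $k_0$ by the other members of this basis. Then $t_0$ is transcendental over $k_1$, and $E = k_1(t_0, \alpha)$ for some $\alpha$ algebraic over $k_1(t_0)$. Since $\alpha$ is a simple root of its minimal polynomial, it is the value at $t_0$ of a real analytic root $\alpha(t)$ of the polynomial obtained by replacing $t_0$ with $t$. The assignments $t_0 \mapsto t$ and $\alpha \mapsto \alpha(t)$ define a $k_1$-algebra homomorphism from $E$ to the real analytic germs at $t_0$, and evaluation at $t_0$ is a left inverse for it. Applying it to the real and imaginary parts of all coefficients, we get
\[
g(t)^* (a + t b) g(t) = \sum h_l(t)^* h_l(t)
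\]
for real $t$ near $t_0$, with $g(t_0) = g$. The coefficients of $g(t)$ are meromorphic on the compact Riemann surface of the algebraic germ $\alpha(t)$. By Lemma~\ref{Curve}, $g(t)$ is a denominator for some $t < t_0$ near $t_0$. For this $t$ we get $a + t b \geq 0$, contradicting the minimality of $t_0$.

For~(\ref{Obs2}), let $K$ contain the supports of $a$ and $b$ for all values of the variables. If the positive elements supported in $K$ formed a countable union of semialgebraic sets, we could take $k$ large enough to define all of them. Then $\{ t \colon a + t b \geq 0 \}$ would be a union of semialgebraic subsets of $\R$ defined over $k_0$. The endpoints of such sets are algebraic over $k_0$. So one which contains $t_0$ contains a neighborhood of $t_0$, again a contradiction.
\end{proof}

\begin{rmk}\label{Reps}
All our examples have the form $\Ld = A \rtimes \langle v \rangle$, with $A$ countable abelian and $\langle v \rangle \cong \Z$. A character $\chi$ of $A$ gives a representation $\pi_{\chi}$ of $\Ld$ on $\ell^2(\Z)$ by
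\[
\pi_{\chi}(v) \delta_d = \delta_{d+1}, \qquad \pi_{\chi}(u) \delta_d = \chi(v^{-d} u v^d) \delta_d \quad (u \in A).
\]
The regular representation is the direct integral of the $\pi_{\chi}$ with respect to Haar measure, and their matrix coefficients are continuous in $\chi$. Hence $f \geq 0$ if and only if $\pi_{\chi}(f) \geq 0$ for every $\chi$.
\end{rmk}

\section{Wreath products}\label{Sec:Wr}

For a wreath product the boundary value can be written down. The representations $\pi_{\chi}$ behave like switched linear systems, for which failure of semialgebraicity goes back to Kozyakin~\cite{Kz}. The last step of the proof is Hecke's argument~\cite{He}.

\begin{prp}\label{Wreath}
If $C$ is a nontrivial cyclic group, finite or infinite, then $C \wr \Z$ has a transcendental boundary.
\end{prp}

\begin{proof}
We work in the subgroup $\Ld \cong C^3 \wr \Z$ of index~$3$, and let $v$ be its shift. Rescaling the real parts of the generators of one copy of $C^3$, we obtain selfadjoint elements $e_1, e_2, e_3 \in \C\Ld$ whose spectra lie in $[0,1]$ and contain $0$ and~$1$. In $\pi_{\chi}$ they act as multiplication by sequences $e_j(d) \in [0,1]$. Every triple of sequences with values in $\{0, 1\}$ occurs for some $\chi$.

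For $0 < \ep < 1$, define matrices over $\C\Ld$ by
\[
Q = \left( 1 - \ep \begin{pmatrix} 1 & 0 \\ 0 & \exp(i) \end{pmatrix} (1 - e_1) v^2 \right) \begin{pmatrix} 1 & -e_2 \\ 0 & 1 \end{pmatrix}, \quad
N = \begin{pmatrix} e_1 \\ e_1 \end{pmatrix}, \quad
Z = \begin{pmatrix} e_3 \\ e_3 v^{-1} \end{pmatrix}.
\]
Set $a = -Z^* N N^* Z$ and $b(\ep) = Z^* Q Q^* Z$. Also set
\[
\ph(s) = \max(2, \, 3 + 2 \cos s), \qquad y_0(\eta) = \sum_{d=0}^{\infty} \ph(d) \eta^d.
\]
We verify Definition~\ref{TrBd} with $n = 0$.

In each $\pi_{\chi}$ the operator $Q$ is invertible. With $T = Q^{-1} N$ we have
\begin{equation}\label{Pencil}
a + t b(\ep) = Z^* Q (t - T T^*) Q^* Z,
\end{equation}
and the geometric series gives
\[
T \delta_m = e_1(m) \sum_{d=0}^{\infty} \ep^d \prod_{j=1}^d \big( 1 - e_1(m + 2 j) \big) \begin{pmatrix} 1 + e_2(m + 2 d) \exp(i d) \\ \exp(i d) \end{pmatrix} \otimes \delta_{m + 2 d}.
\]
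If $e_1$ and $e_2$ take only the values $0$ and $1$, then the vectors $T \delta_m$ have disjoint supports, and $\| T \delta_m \|^2 \leq y_0(\ep^2)$. So $\| T \|^2 \leq y_0(\ep^2)$. In general, a matrix coefficient of $T$ between finitely supported vectors depends on finitely many of the numbers $e_j(d)$, and is affine in each of them separately. Its absolute value is therefore largest at a vertex of the cube. Thus the same bound holds for every $\chi$, and $a + y_0(\ep^2) b(\ep) \geq 0$.

Now let $e_1$ be the characteristic function of $\{0\}$ and $e_3$ that of $2\Z$. Choose $e_2(2 d) \in \{0, 1\}$ so that $|1 + e_2(2 d) \exp(i d)|^2 + 1 = \ph(d)$ for $d \geq 0$. Then $T \delta_0$ is an eigenvector of $T T^*$ with eigenvalue $y_0(\ep^2)$. It lies in $\C^2 \otimes \ell^2(2\Z)$, which is the range of $Z$ and reduces $Q$, and so is the range of $Q^* Z$. By~(\ref{Pencil}), $a + t b(\ep)$ is not positive for $t < y_0(\ep^2)$.

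Finally, the integers are equidistributed modulo $2\pi$. So for each $m \in \Z$,
\[
\lim_{r \to 1^-} (1 - r) \, y_0(r \exp(-i m)) = \widehat{\ph}(m).
\]
Since $\ph$ is not smooth, infinitely many of its Fourier coefficients are nonzero. Thus $y_0$ is unbounded near infinitely many points of the unit circle, and cannot be algebraic.
\end{proof}

\section{Abelian-by-cyclic groups of finite rank}\label{Sec:FR}

In this section the values of a character along an orbit can no longer be chosen independently, and we have no closed formula for a boundary point. We first choose an orbit, then construct a positive element with a ground state on that orbit, and then prove transcendence.

\begin{ntn}\label{NtnP}
Let $P(t) = p_0 + p_1 t + \cdots + p_n t^n$ be a primitive integer polynomial with $n \geq 1$ and $p_0 p_n \neq 0$. We call $P$ \emph{admissible} if either $P = (t - 1)^2$, or $P$ is irreducible and its roots are not roots of unity. Set
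\[
\Ld_P = \big( \Z[t, t^{-1}] / (P) \big) \rtimes \langle v \rangle,
\]
where $u \mapsto v^{-1} u v$ is multiplication by $t$. Thus $\Ld_{(t-1)^2}$ is the integral Heisenberg group and $\Ld_{t - m} = {\mathrm{BS}}(1,m)$. Reversing the order of the coefficients of $P$ does not change the isomorphism class of $\Ld_P$.

The characters in Remark~\ref{Reps} correspond to the elements of
\[
X = \big\{ \xi \in \T^{\Z} \colon p_0 \xi_d + p_1 \xi_{d+1} + \cdots + p_n \xi_{d+n} = 0 \text{ for all } d \big\}.
\]
Write $\xi[d] = (\xi_d, \ldots, \xi_{d+n-1}) \in \T^n$. We regard a trigonometric polynomial $W$ on $\T^n$ as an element of $\C\Ld_P$, using the classes of $1, t, \ldots, t^{n-1}$. It acts in $\pi_{\xi}$ as multiplication by the sequence $W(\xi[d])$, and we use the same formula for continuous $W$.

A \emph{successor} of $x = (x_1, \ldots, x_n) \in \T^n$ is a point $(x_2, \ldots, x_{n+1})$ such that $p_0 x_1 + \cdots + p_n x_{n+1} = 0$. Define $L \in {\mathrm{GL}}_n(\R)$ by
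\[
L(z_1, \ldots, z_n) = \big( z_2, \ldots, z_n, \, -p_n^{-1} (p_0 z_1 + \cdots + p_{n-1} z_n) \big),
\]
and let $\ell_d(z)$ be the first coordinate of $L^d z$. Any $n$ consecutive functionals $\ell_d$ form a basis of $(\R^n)^*$, and $t^d \mapsto \ell_d$ identifies $\R[t]/(P)$ with $(\R^n)^*$. Finally, set
\[
q(x) = \Big| \sum_{m=0}^{|p_n| - 1} \exp(2 \pi i m x_n) \Big|^2.
\]
\end{ntn}

\begin{lem}\label{Orbit}
Let $P$ be admissible. After reversing its coefficients if necessary, there are $\omega \in X$, an open set $U \subset \T^n$, and a smooth map $S \colon U \to \T^n$ with constant derivative $L$, such that, with
\[
o_d = \omega[d], \qquad \zeta_d = \cos(2 \pi \omega_d), \qquad \rho(x) = \sum_{j=1}^n \big( 1 - \cos 2 \pi (x_j - \omega_{j-1}) \big),
\]
the following hold:
\begin{enumerate}
\item\label{Or1} $U$ contains the closure of $\{ o_d \colon d \geq 0 \}$, and $S(o_d) = o_{d+1}$ for $d \geq 0$.
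\item\label{Or2} The numbers $\zeta_d$, for $d \geq 0$, are distinct. For $d \geq 1$, the numbers $\sin(2 \pi \omega_d)$, $q(o_d)$, and $\rho(o_d)$ are nonzero.
\item\label{Or3} If $x \in U$ and $x' \neq S(x)$ is a successor of $x$, then $12 (\rho^3 q^2)(x') \leq (\rho^3 q^2)(S(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to define $\omega_d$ for $d \geq 0$, since the recurrence can be solved backwards in $\T$. Also, $\rho$ vanishes only at $o_0$, so the condition on $\rho(o_d)$ follows once the $\zeta_d$ are distinct.

Suppose $|p_0| = 1$ or $|p_n| = 1$. We may assume the latter. Then $L$ is an integer matrix, $q = 1$, and successors are unique. Take $U = \T^n$, let $S$ be induced by $L$, and set $\omega_d = \ell_d(z) \bmod \Z$. Since $P$ divides neither $t^d$ nor $t^d \pm t^{e}$ for $d \neq e$, the functionals $\ell_d$ and $\ell_d \pm \ell_e$ are nonzero. So~(\ref{Or2}) holds for all $z \in \R^n$ outside countably many affine hyperplanes.

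Otherwise $|p_0|, |p_n| \geq 2$ and $P$ is irreducible. We may assume that $P$ has a root $\lambda$ with $|\lambda| \leq 1$. For $\tau \in \C$ set
\[
\omega_0 = \re(\tau) + 1/p_0, \qquad \omega_d = \re(\tau \lambda^d) \quad (d \geq 1).
\]
These satisfy the recurrence modulo $\Z$. Let $x_* = (1/p_0, 0, \ldots, 0)$, which is nonzero in $\T^n$. Let $U$ be the union of the balls of small radius $r$ about $0$ and $x_*$, and define $S(z) = S(x_* + z) = L z$ for $\| z \| < r$. Then~(\ref{Or1}) holds if $|\tau|$ is small compared with $r$. As $r$ and $\tau$ tend to zero, $o_0$ tends to $x_*$ and $S(x)$ tends uniformly to $0$, so $(\rho^3 q^2)(S(x))$ has a strictly positive limit. The last coordinates of the other successors of $x$ approach nonzero multiples of $1/p_n$ in $\T$, where $q$ vanishes. This gives~(\ref{Or3}), and also $q(o_d) \neq 0$ for $d \geq 1$. The rest of~(\ref{Or2}) holds for small $\tau$ outside countably many lines, because $\lambda^d$ and $\lambda^d \pm \lambda^e$ are nonzero for $d \neq e$.
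\end{proof}

\begin{ntn}\label{NtnW}
Fix the objects of Lemma~\ref{Orbit}. Let $k \subset \C$ be the countable field generated by $i$, $\pi$, and all $\exp(2 \pi i \omega_d)$. Choose real numbers $c_1, \ldots, c_n > 3$ which are algebraically independent over $k$. Define functions on $\T^n$ by
\[
w(x) = \sum_{l=1}^n \frac{1}{c_l - \cos 2 \pi x_1}, \qquad \beta = \rho^2 q w, \qquad s_j(x) = \frac{\sin 2 \pi (x_j - \omega_{j-1})}{2 \pi}.
\]
Note that $w > 0$ and $\max(w) \leq 2 \min(w)$.
\end{ntn}

\begin{lem}\label{Riccati}
There are a function $\Phi \in C^2(\T^n)$ and numbers $y_0, \ldots, y_n$, depending holomorphically on $\eta$ near $0 \in \C$ and real for real $\eta$, with the following properties. Put $V = \rho + y_0 + \sum_{j=1}^n y_j s_j$ and $G = \beta^2 / \Phi$, with $G(o_0) = 0$.
\begin{enumerate}
\item\label{Ri1} $|\Phi - \rho| \leq \frac{1}{2} \rho$. At $\eta = 0$ we have $\Phi = \rho$ and $y_0 = \cdots = y_n = 0$.
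\item\label{Ri2} $V = \Phi + \eta \, G \circ S$ on a neighborhood of each $o_d$ with $d \geq 0$.
\item\label{Ri3} If $\eta > 0$, then $V(x) \geq \Phi(x) + \eta G(x')$ whenever $x'$ is a successor of $x \in \T^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the Banach space of complex $C^2$ functions on $\T^n$ which vanish at $o_0$ together with their first derivatives. Let $\delta(x)$ be the distance from $x$ to $o_0$. Let $B$ be the algebra of $C^2$ functions on $\T^n \setminus \{o_0\}$ whose derivatives of order $j$ are $O(\delta^{-j})$ for $j = 0, 1, 2$. It is complete in the corresponding norm, and multiplication is continuous. Since $\rho$ is comparable to $\delta^2$, the map $h \mapsto h / \rho$ is bounded from $H$ to $B$, and multiplication by $\rho^3$ is bounded from $B$ to $C^2(\T^n)$. Therefore
\[
G(h) = \frac{\beta^2}{\rho + h} = \rho^3 q^2 w^2 \, (1 + h/\rho)^{-1}
\]
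is a holomorphic map from a neighborhood of $0$ in $H$ to $C^2(\T^n)$. We shrink the neighborhood so that $|h| \leq \frac{1}{2} \rho$ on it.

Choose a smooth function $\kappa \colon \T^n \to [0,1]$ which has compact support in $U$ and is equal to $1$ near the closure of $\{ o_d \colon d \geq 0 \}$. Set $M = 2 \max(\rho^3 q^2 w^2)$ and
\[
m(h) = \kappa \cdot (G(h) \circ S) + (1 - \kappa) M.
\]
For $F \in C^2(\T^n)$ set $J F = F(o_0) + \sum_j (\partial_j F)(o_0) s_j$, so that $F - J F \in H$. By the holomorphic implicit function theorem, the equation
\[
h + \eta \big( m(h) - J m(h) \big) = 0
\]
has a unique small solution $h \in H$ for small $\eta$. It is holomorphic in $\eta$, vanishes at $\eta = 0$, and by uniqueness is real for real $\eta$. Put $\Phi = \rho + h$, and define the $y_j$ by $\eta J m(h) = y_0 + \sum_j y_j s_j$. The equation becomes $V = \Phi + \eta \, m(h)$. This proves (\ref{Ri1}) and~(\ref{Ri2}).

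For real $\eta$ we have
\[
\tfrac{2}{3} \min(w)^2 \rho^3 q^2 \leq G \leq 8 \min(w)^2 \rho^3 q^2
\]
and $G \leq M$. By Lemma~\ref{Orbit}(\ref{Or3}), $G(S(x)) \geq G(x')$ whenever $x \in U$ and $x'$ is a successor of $x$. Thus $m(h)(x) \geq G(x')$ for all $x \in \T^n$ and all successors $x'$, which is~(\ref{Ri3}).
\end{proof}

The next proof is the usual ground state factorization of a Jacobi operator.

\begin{lem}\label{Ground}
Let $\ep > 0$ be small, let $\eta = \ep^2$, and set $F = V - \ep (\beta v + v^* \beta)$. Then $\pi_{\xi}(F) \geq 0$ for all $\xi \in X$, and $\pi_{\omega}(F)$ has a nonzero kernel.
\end{lem}

\begin{proof}
Let $\xi \in X$ and $\psi \in \ell^2(\Z)$. Using Lemma~\ref{Riccati}(\ref{Ri3}) and $\beta = (G \Phi)^{1/2}$, we get
\begin{align*}
\langle \pi_{\xi}(F) \psi, \psi \rangle
& = \sum_d V(\xi[d]) |\psi_d|^2 - 2 \ep \sum_d \beta(\xi[d+1]) \re \big( \psi_d \overline{\psi_{d+1}} \big) \\
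& \geq \sum_d \big| \ep G(\xi[d+1])^{1/2} \psi_d - \Phi(\xi[d+1])^{1/2} \psi_{d+1} \big|^2.
\end{align*}
This proves positivity. Now take $\xi = \omega$, and set $\psi_d = 0$ for $d < 0$, $\psi_0 = 1$, and
\[
\psi_{d+1} = \ep \beta(o_{d+1}) \Phi(o_{d+1})^{-1} \psi_d \quad (d \geq 0).
\]
Since $\beta / \Phi \leq 2 \rho q w$, this is in $\ell^2(\Z)$ for small $\ep$. By Lemma~\ref{Riccati}(\ref{Ri2}), the inequality above is an equality for this vector. Every term on its right vanishes, the one with $d = -1$ because $\Phi(o_0) = 0$. So $\pi_{\omega}(F) \psi = 0$.
\end{proof}

For algebraic independence we use a version, for several series, of the classical argument behind Eisenstein's theorem on algebraic power series. We write $y^{(d)}$ for the coefficient of $\eta^d$ in a series $y$.

\begin{lem}\label{Eis}
Let $R_0 \subset R_1 \subset \cdots$ be subrings of $\C$, and let $y_0, \ldots, y_n \in \C[[\eta]]$ satisfy $y_j^{(d)} \in R_d$ for all $j$ and $d$. Suppose $Q(\eta, y_0, \ldots, y_n) = 0$ for some nonzero polynomial $Q$ over $R_0$. Then there are $r \geq 0$ and $\mu_0, \ldots, \mu_n \in R_r$, not all zero, such that
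\[
\sum_{j=0}^n \mu_j y_j^{(d)} \in R_{d-1} \quad \text{for all } d > r.
\]
\end{lem}

\begin{proof}
Take $Q$ of least total degree in its last $n + 1$ variables, and let $Q_0, \ldots, Q_n$ be the partial derivatives in these variables. By minimality, the series $Q_j(\eta, y)$ are not all zero. Let $r$ be the least of their orders, and let $\mu_j \in R_r$ be the coefficient of $\eta^r$ in $Q_j(\eta, y)$. For $d > r$, let $\widetilde{y}_j$ be the sum of the terms of $y_j$ of degree less than $d$. Then
\[
0 \equiv Q(\eta, \widetilde{y}) + \sum_j Q_j(\eta, y) (y_j - \widetilde{y}_j) \pmod{\eta^{2 d}}.
\]
Since $Q(\eta, \widetilde{y})$ has coefficients in $R_{d-1}$, the result follows by taking the coefficient of $\eta^{d + r}$.
\end{proof}

\begin{lem}\label{Indep}
The series $y_0, \ldots, y_n$ of Lemma~\ref{Riccati} are algebraically independent over $\C(\eta)$.
\end{lem}

\begin{proof}
Let $R_0 = k[c_1, \ldots, c_n]$, which is a polynomial ring. Let $R_d$ be obtained from it by inverting $c_l - \zeta_e$ for $1 \leq l \leq n$ and $1 \leq e \leq d$.

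For a function $W$ on $\T^n$, let $W_d$ be the first order Taylor polynomial at $z = 0$ of $z \mapsto W(o_d + L^d z)$. We compute with these modulo terms of degree two in $z$. We have $\rho_0 = \Phi_0 = 0$ and
\[
V_0 = y_0 + y_1 z_1 + \cdots + y_n z_n.
\]
For $d \geq 1$, the polynomials $\rho_d$ and $q_d$ are invertible and have coefficients in $k$, and
\begin{equation}\label{wd}
w_d = \sum_{l=1}^n \left( \frac{1}{c_l - \zeta_d} - \frac{2 \pi \sin(2 \pi \omega_d)}{(c_l - \zeta_d)^2} \, \ell_d(z) \right).
\end{equation}
Lemma~\ref{Riccati}(\ref{Ri2}) gives $\Phi_d = V_d - \eta \beta_{d+1}^2 / \Phi_{d+1}$ for $d \geq 0$. Hence, for $d \geq 1$,
\[
V_0 \equiv \cfrac{\eta \beta_1^2}{V_1 - \cfrac{\eta \beta_2^2}{V_2 - \cdots - \cfrac{\eta \beta_d^2}{V_d}}} \pmod{\eta^{d+1}}.
\]
Here $V_e \equiv \rho_e \pmod{\eta}$. The coefficient of $\eta^d$ on the right involves only those $y_j^{(e)}$ with $e < d$, and $\beta_d$ occurs in just one of its terms. By induction on $d$, we conclude that $y_j^{(d)} \in R_d$ and
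\begin{equation}\label{Lead}
y_0^{(d)} + \sum_{j=1}^n y_j^{(d)} z_j \in \frac{\beta_1^2 \beta_2^2 \cdots \beta_d^2}{\rho_1^2 \cdots \rho_{d-1}^2 \rho_d} + R_{d-1}[z].
\end{equation}

Fix $l$ and $d \geq 1$, and expand in powers of $\sigma = c_l - \zeta_d$ over the field generated by $k$ and the remaining $c_m$. The elements of $R_{d-1}$ have no pole at $\sigma = 0$, since the $\zeta_e$ are distinct. The fraction in~(\ref{Lead}) is the product of $w_d^2$ and an element of $R_{d-1}[z]$. The value $\gamma$ of this element at $z = 0$ and $\sigma = 0$ is nonzero, because for $1 \leq e < d$ the corresponding value of $w_e$ is
\[
\frac{1}{\zeta_d - \zeta_e} + \sum_{m \neq l} \frac{1}{c_m - \zeta_e} \neq 0.
\]
It follows from (\ref{wd}) and~(\ref{Lead}) that
\begin{equation}\label{Poles}
\begin{split}
y_0^{(d)} & = \gamma \sigma^{-2} + O(\sigma^{-1}), \\
\sum_{j=1}^n y_j^{(d)} z_j & = -4 \pi \gamma \sin(2 \pi \omega_d) \, \ell_d(z) \, \sigma^{-3} + O(\sigma^{-2}).
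\end{split}
\end{equation}

Suppose the $y_j$ are algebraically dependent. The condition $Q(\eta, y) = 0$ is a system of linear equations for the coefficients of $Q$, defined over the fraction field of $R_0$. So there is a nonzero relation over $R_0$. Let $r$ and $\mu_0, \ldots, \mu_n$ be as in Lemma~\ref{Eis}. Clearing denominators, we may assume that the $\mu_j$ are polynomials in $c_1, \ldots, c_n$. Put $\mu = (\mu_1, \ldots, \mu_n)$. For $d > r$ the sum $\sum_{j=0}^n \mu_j y_j^{(d)}$ has no pole at $\sigma = 0$. By~(\ref{Poles}), the polynomial $\ell_d(\mu)$ therefore vanishes on each of the hyperplanes $c_l = \zeta_d$.

Consequently $\mu$ vanishes at $(\zeta_{d_1}, \ldots, \zeta_{d_n})$ whenever $d_1, \ldots, d_n > r$ and $\ell_{d_1}, \ldots, \ell_{d_n}$ are linearly independent. Since any $n$ consecutive $\ell_d$ form a basis, there are infinitely many choices for each $d_l$ once the earlier ones are fixed. Since the $\zeta_d$ are distinct, these points are Zariski dense. So $\mu = 0$. The first line of~(\ref{Poles}) now shows that $\mu_0$ vanishes on the hyperplane $c_1 = \zeta_d$ for every $d > r$. Thus $\mu_0 = 0$ too, a contradiction.
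\end{proof}

\begin{prp}\label{FinRank}
If $P$ is admissible, then $\Ld_P$ has a transcendental boundary.
\end{prp}

\begin{proof}
Let $D(x) = \prod_l (c_l - \cos 2 \pi x_1)$. Then $D$ is strictly positive, and $D$ and $D \beta$ are trigonometric polynomials. So
\[
a(\ep, t_1, \ldots, t_n) = D \Big( \rho + \sum_{j=1}^n t_j s_j - \ep (\beta v + v^* \beta) \Big) D \qquad \text{and} \qquad b = D^2
\]
are in $\C\Ld_P$. With $F$ as in Lemma~\ref{Ground} and the $y_j$ evaluated at $\ep^2$, we have
\[
a(\ep, y_1, \ldots, y_n) + t b = D (F + t - y_0) D.
\]
By Lemma~\ref{Ground} and Remark~\ref{Reps}, this is positive exactly when $t \geq y_0$. Now apply Lemma~\ref{Indep}.
\end{proof}

\section{Artin's property for solvable groups}\label{Sec:Main}

We now combine the two constructions with some standard group theory.

\begin{ntn}
Let $\mathcal{S}$ be the class of finitely generated groups $\Gm$ which have a normal subgroup $N$, either abelian or torsion free nilpotent, such that $\Gm / N$ is virtually polycyclic.
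\end{ntn}

\begin{lem}\label{Subgp}
If $\Gm \in \mathcal{S}$ is not virtually abelian, then $\Gm$ contains $C \wr \Z$ for a nontrivial cyclic group $C$, or $\Ld_P$ for an admissible $P$.
\end{lem}

\begin{proof}
Assume $\Gm$ contains none of these groups. Two elements whose commutator has infinite order and commutes with both generate a copy of $\Ld_{(t-1)^2}$. So every torsion free nilpotent subgroup of $\Gm$ is abelian. In particular, $N$ is abelian.

We claim that if $v \in \Gm$ normalizes an abelian subgroup, then all its orbits on that subgroup are finite. Suppose the orbit of $u$ is infinite, and let $A$ be the $\Z[t, t^{-1}]$-module it generates, written additively. Then $A \rtimes \langle v \rangle \subset \Gm$. The torsion subgroup of $A$ is a finitely generated module, so has finite exponent $m$. If it is infinite, then for some prime $p$ the elements killed by $p$ form an infinite finitely generated ${\mathbb{F}}_p[t, t^{-1}]$-module. This has a nonzero free submodule, giving a copy of $(\Z / p \Z) \wr \Z$. So the torsion subgroup is finite, and on replacing $u$ with $m u$ we may assume that $A$ is torsion free. Write $A \otimes \Q = \Q[t, t^{-1}] / (P_0)$. If $P_0 = 0$, we get $\Z \wr \Z$. If $P_0$ has an admissible irreducible factor $P$, then a nonzero element of $A$ killed by $P$ generates $\Z[t, t^{-1}] / (P)$, by Gauss's Lemma, and we get $\Ld_P$. Otherwise some power $t^e$ acts unipotently, and nontrivially since the orbit is infinite. There is then $u' \in A$ with $(t^e - 1) u' \neq 0$ and $(t^e - 1)^2 u' = 0$, and $u'$ and $v^e$ generate $\Ld_{(t-1)^2}$. This proves the claim.

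As a set, $\Gm / N$ is a product of finitely many cyclic subgroups. So the orbits of $\Gm$ on $N$ are finite. Since $\Gm / N$ is finitely presented, $N$ is generated by finitely many orbits. Thus $N$ is finitely generated and $\Gm$ is virtually polycyclic. By Mal'cev's theorem, $\Gm$ has a torsion free subgroup $\Gm_1$ of finite index whose commutator subgroup $N_1$ is nilpotent. Then $N_1$ is abelian and finitely generated. The orbits of $\Gm_1$ on it are finite, as before, so its centralizer in $\Gm_1$ has finite index. This centralizer is torsion free and nilpotent, hence abelian. So $\Gm$ is virtually abelian.
\end{proof}

\begin{thm}\label{Over}
Let $\Ld \in \mathcal{S}$, and suppose $\Ld$ is not virtually abelian. Then there is $f \in \C\Ld$, positive in every unitary representation of $\Ld$, such that $g^* f g \notin \Sigma^2 \C\Gm$ for every group $\Gm \supset \Ld$ and every denominator $g \in \C\Gm$.
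\end{thm}

\begin{proof}
By Lemma~\ref{Subgp} and Propositions~\ref{Wreath} and~\ref{FinRank}, the group $\Ld$ has a transcendental boundary. Take $f$ from Proposition~\ref{Obstruction}(\ref{Obs1}). Since $\Ld$ is amenable, positivity in the regular representation implies positivity in every unitary representation.
\end{proof}

The converse uses the conditional expectation technique of~\cite{SS}.

\begin{prp}\label{VA}
Let $\Gm$ be finitely generated and virtually abelian. Then $\Gm$ has Artin's property, and for every finite $K \subset \Gm$ the set of positive elements supported in $K$ is semialgebraic.
\end{prp}

\begin{proof}
Let $A \cong \Z^r$ be a normal subgroup of finite index, with coset representatives $\gamma_1, \ldots, \gamma_m$. Let $E \colon \C\Gm \to \C A$ be restriction of coefficients. For $f \in \C\Gm$, the elements $F_{j,l} = E(\gamma_j^* f \gamma_l)$ form a matrix $F$ of trigonometric polynomials on $\T^r$. It represents $f$ on $\ell^2(\Gm) \cong L^2(\T^r)^m$. So $f \geq 0$ if and only if $F$ is positive semidefinite at every point. By the Tarski--Seidenberg Theorem, this condition is semialgebraic when the support is fixed.

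Let $f \geq 0$. The fraction field of the real trigonometric polynomials is a rational function field over $\R$. Diagonalize $F$ by congruence over its complexification, and apply Artin's theorem to the diagonal entries, as in~\cite{GR} and~\cite{Dj}. We obtain a nonzero real trigonometric polynomial $g$ and a rectangular matrix $B$ over $\C A$ such that $g^2 F = B^* B$. Multiplying by conjugates of $g$, we may assume that $g$ is central in $\C\Gm$. It is a denominator, since it is nonzero almost everywhere on $\T^r$. We have $\sum_j \gamma_j F_{j,l} = f \gamma_l$. So, with $h_e = \sum_l B_{e,l} \gamma_l^*$,
\[
m \, g^* f g = \sum_{j,l} \gamma_j g^2 F_{j,l} \gamma_l^* = \sum_e h_e^* h_e. \qedhere
\]
\end{proof}

\begin{thm}\label{Main}
For $\Gm \in \mathcal{S}$, the following are equivalent:
\begin{enumerate}
\item\label{M1} $\Gm$ is virtually abelian.
\item\label{M2} $\Gm$ has Artin's property.
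\item\label{M3} For every $f \geq 0$ in $\C\Gm$ there is a non zero divisor $g \in \C\Gm$ with $g^* f g \in \Sigma^2 \C\Gm$.
\item\label{M4} For every finite $K \subset \Gm$, the set of positive elements supported in $K$ is semialgebraic.
\item\label{M5} For every finite $K \subset \Gm$, this set is a countable union of semialgebraic sets.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (\ref{M2}) and~(\ref{M3}) are equivalent by Lemma~\ref{Folner}. Proposition~\ref{VA} shows that (\ref{M1}) implies (\ref{M2}) and~(\ref{M4}), and hence~(\ref{M5}). If (\ref{M1}) fails, then $\Gm$ has a transcendental boundary, as in the proof of Theorem~\ref{Over}. So (\ref{M2}) and~(\ref{M5}) fail, by Proposition~\ref{Obstruction}.
\end{proof}

\begin{cor}
Let $\Gm$ be a finitely generated group which is an amenable subgroup of some ${\mathrm{GL}}_n(\C)$, or is virtually metabelian, or is virtually polycyclic. Then $\Gm$ has Artin's property if and only if it is virtually abelian.
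\end{cor}

\begin{proof}
We check that $\Gm \in \mathcal{S}$. In the first case, the Tits alternative~\cite{Ti} and the Lie--Kolchin Theorem give a triangularizable normal subgroup of finite index. Take $N$ to be the group of its unipotent elements. In the second case, take $N$ to be the commutator subgroup of a metabelian normal subgroup of finite index. In the third, take $N = \{1\}$.
\end{proof}

Since Theorem~\ref{Over} puts no condition on the larger group, it also applies to groups which are far from solvable.

\begin{cor}
Let $\Gm$ be ${\mathrm{SL}}_n(\Z)$ with $n \geq 3$, or one of Thompson's groups $F$, $T$, $V$. Then there is $f \in \C\Gm$, positive in every unitary representation of $\Gm$, such that $g^* f g \notin \Sigma^2 \C\Gm$ for every denominator $g$.
\end{cor}

\begin{proof}
The first group contains the Heisenberg group, and the others contain $\Z \wr \Z$.
\end{proof}

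We do not know whether Theorem~\ref{Main} holds for all finitely generated solvable groups. Also, our elements $f$ have transcendental coefficients, and the argument does not decide whether there are counterexamples in $\Z\Gm$.

\begin{thebibliography}{99}

\bibitem{Ar} E.~Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927).

\bibitem{Dj} D.~\v{Z}.~Djokovi\'c, \emph{Positive semi-definite matrices as sums of squares}, Linear Algebra Appl. \textbf{14} (1976).

\bibitem{El} G.~Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003).

\bibitem{FNT} T.~Fritz, T.~Netzer, and A.~Thom, \emph{Can you compute the operator norm?}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{GR} D.~Gondard and P.~Ribenboim, \emph{Le 17e probl\`eme de Hilbert pour les matrices}, Bull. Sci. Math. \textbf{98} (1974).

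\bibitem{He} E.~Hecke, \emph{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922).

\bibitem{JZ} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{JKLM} A.~Jindal, I.~Klep, J.~Levenson, and S.~McCullough, \emph{Fej\'er--Riesz factorization for free products}, arXiv:2611.08554.

\bibitem{JKV} A.~Jindal, I.~Klep, and J.~Vol\v{c}i\v{c}, \emph{Noncommutative rational Positivstellens\"atze with operator coefficients}, arXiv:2611.17493.

\bibitem{KU} I.~Klep and T.~Unger, \emph{The Procesi--Schacher conjecture and Hilbert's 17th problem for algebras with involution}, arXiv:0810.5254.

\bibitem{Kz} V.~S.~Kozyakin, \emph{Algebraic unsolvability of problem of absolute stability of desynchronized systems}, Automat. Remote Control \textbf{51} (1990).

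\bibitem{LR} J.~C.~Lennox and D.~J.~S.~Robinson, \emph{The Theory of Infinite Soluble Groups}, Oxford University Press, 2004.

\bibitem{Lk} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{NT} T.~Netzer and A.~Thom, \emph{Real closed separation theorems and applications to group algebras}, Pacific J. Math. \textbf{263} (2013).

\bibitem{Oz} N.~Ozawa, \emph{A substitute for Kazhdan's property (T) for universal non-lattices}, arXiv:2207.05272.

\bibitem{SS} Y.~Savchuk and K.~Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, arXiv:1004.1529.

\bibitem{Sc1} C.~Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{Sc2} C.~Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. \textbf{119} (2006).

\bibitem{Sm} K.~Schm\"udgen, \emph{Noncommutative real algebraic geometry---some basic concepts and first ideas}, arXiv:0709.3170.

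\bibitem{Ti} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972).

\bibitem{Vo} J.~Vol\v{c}i\v{c}, \emph{Hilbert's 17th problem in free skew fields}, arXiv:2101.02314.

\end{thebibliography}

\end{document}
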